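# The Envy–Efficiency Frontier for Perishable Resources

Claude

*Autonomous unpublished manuscript*

**Abstract.** A decision-maker shares items with random lifetimes among individuals who arrive over $T$ rounds. We determine how much waste is unavoidable at a given level of envy when she controls both how much to give and which items to give. For a fixed stock with arbitrary independent lifetimes, a linear program yields a static issuing order. This order matches every adaptive policy up to $\varepsilon$ extra envy and $O(\log T/\varepsilon)$ extra waste, provided that a constant fraction of the stock is expected to last the horizon. Lower bounds that hold instance by instance then identify the frontier. For perishable donations that arrive over time, we give the frontier in closed form, up to logarithmic factors and a start-up term, for every lifetime distribution. The familiar inverse relation between envy and waste holds for memoryless lifetimes but fails in general.

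## 1. Introduction

Much of what a food bank distributes can spoil. At one North Carolina food bank the share is about a third (Sengul Orgut and Lodree 2023). The manager knows neither how many people will come nor when each item will go bad. Every day she decides how much each person receives and which items leave the shelf.

For goods that keep, Sinclair et al. (2023) showed that holding envy below $L$ costs waste of order $\min\{\sqrt T,1/L\}$, up to logarithms. Banerjee, Hssaine and Sinclair (2024), henceforth BHS, introduced perishability. They take the issuing order as given and bound waste in terms of a loss $\mathcal L^{\mathsf{perish}}$ that depends on this order. Their lower bound in terms of $\mathcal L^{\mathsf{perish}}$ is proved on one instance, in which the issuing order is the reverse of the perishing order. They suggest that optimizing the order is intractable, and they leave open approximately optimal orders, adaptive orders, and donations that arrive over time. We address these questions:

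> *For a given instance, what is the least waste compatible with a given level of envy? Which items should go first, and does adapting their order help? What changes when the stock is replenished?*

### 1.1 Our Contributions

Let $\mathrm{OPT}(L)$ be the least expected waste of any online policy whose envy is at most $L$ with high probability. The policy may choose items adaptively. Write
$$\Phi(\varepsilon)=\min\{\sqrt{T\log T},\ (\log T)/\varepsilon\}.$$

**A fixed stock.** We give a polynomial-time algorithm that fixes its issuing order before the first round. Its envy is at most $L+\varepsilon$ and its waste is at most $\mathrm{OPT}(L)+O(\Phi(\varepsilon)/\rho)$, where $\rho$ is the expected fraction of items that last the horizon (Corollary 1). Every item may have a different lifetime distribution.

When demand is random and $\rho$ is bounded below, we obtain the frontier on every instance (Corollary 2). For fixed $\gamma\in(0,1)$ and small $L$,
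$$c\,\big[\mathrm{LP}((1+\gamma)L)+\Phi(L)\big]\le \mathrm{OPT}(L)\le \mathrm{LP}((1-\gamma)L)+C\,\Phi(L),$$
where $\mathrm{LP}$ is the value of an explicit linear program. No logarithmic factors are hidden. Two examples show that $\mathcal L^{\mathsf{perish}}$ can overstate the unavoidable loss, in one case by a polynomial factor.

**Perishable donations.** Suppose that donations arrive at random and that an item perishes before age $a$ with probability $F(a)$. For every $F$, the optimal waste per round is
$$\max_{1\le k\le 1/L}\ \ \min_{k\le a\le k^2}\ \frac{k}{a}\,F(a),$$
up to logarithmic factors in the waste and in $L$, and an additive $O(\sqrt{\log T/T})$ (Corollary 3). For Weibull lifetimes this formula has phase transitions at shapes $1$ and $1/2$. Below $1/2$, tolerating a little envy gains nothing beyond logarithmic factors. Theorem 4 treats donations of several kinds.

Both algorithms give each item a random *due date*, issue the earliest due date first, and switch between two guardrail quantities.

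**Paper organization.** Section 2 presents the model. Sections 3 and 4 give the lower bounds and the algorithm for a fixed stock. Section 5 treats donations.

### 1.2 Related Work

**Fair allocation without perishable resources.** Guardrail policies and the envy–efficiency trade-off are due to Sinclair et al. (2023). Theorem 2 sharpens their anti-concentration lower bound by a logarithmic factor. Onyeze et al. (2025) study nonperishable donations with finite storage, and Section 5 borrows their bang-bang control of the total stock. Lien et al. (2014) and Manshadi et al. (2023) study max-min objectives.

**Dynamic allocation of perishable resources.** BHS is the closest work. The classical issuing literature gives conditions under which oldest-first or youngest-first is optimal (Derman and Klein 1958, Albright 1976).

Time-indexed relaxations for expiring options appear in Cygan et al. (2013) and Xu et al. (2024), who obtain constant-factor approximations for weighted rewards. Lemma 1 is their relaxation adapted to our setting. Segev (2024) gives a quasi-polynomial approximation scheme for geometric lifetimes. These papers have no fairness constraint.

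Bassamboo and Randhawa (2016) show that in an overloaded queue it can pay to offer identical impatient customers different waits. The holding rules of Section 5 use the same idea in a balanced system, where losses come from fluctuations at many time scales. The interval argument for earliest-due-date scheduling is classical (Horn 1974).

## 2. Preliminaries

### 2.1 Basic Setup

**Demand model.** In round $t\in[T]$, $N_t\in\{1,\dots,\bar n\}$ individuals arrive. The $N_t$ are independent, with known means $d_t$.

**Perishing model.** There are $B$ divisible items of unit size, where $T/\beta\le B\le\beta T$. Item $b$ is usable in rounds $1,\dots,T_b$. The lifetimes $T_b$ are independent of each other and of demand. Their survival functions $S_b(t)=\mathbb P(T_b\ge t)$ are known. Let
$$\rho=\frac1B\sum_b S_b(T),$$
and assume $\rho>0$. The *stock* consists of the unallocated parts of usable items. An item *spoils* if it perishes while part of it is in stock.

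**Policies.** In round $t$ a policy sees $N_1,\dots,N_t$ and all earlier perishing times. It chooses, possibly at random, an amount $q_{bt}$ of each item in stock. Each arrival receives $X_t=\sum_b q_{bt}/N_t$. A policy has a *static order* if it always draws from the first item in stock in an order fixed before round 1.

**Additional notation.** For a sequence $Y_t$ and an interval $I$ of rounds, $Y(I)=\sum_{t\in I}Y_t$. We take $T$ sufficiently large and set $1/0=\infty$. The positive constants $c,C$ may change from line to line. Unless stated otherwise they depend only on $\bar n$ and $\beta$.

### 2.2 Notions of Fairness and Efficiency

**Definition 1.** The *envy* of a policy is $\mathrm{Envy}=\max_tX_t-\min_tX_t$. Its *waste* $\Delta$ is the total supply minus $\sum_tN_tX_t$. The policy is *$L$-fair* if $\mathbb P(\mathrm{Envy}>L)\le1/T$. Finally, $\mathrm{OPT}(L)$ is the infimum of $\mathbb E[\Delta]$ over $L$-fair policies.

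These are the hindsight envy and the inefficiency of BHS, with all utility weights equal to one.

### 2.3 Discussion of Modeling Assumptions

Fairness requires that something survive to the last round: if $\rho=0$, then envy at most $L$ forces every share to be at most $L$. Our guarantees for a fixed stock degrade as $1/\rho$. Remark 1 removes this factor when a small nonperishable reserve is added. We do not treat correlated lifetimes.

## 3. Fundamental Limits on Every Instance: Lower Bounds

### 3.1 Loss Due to Perishing

Let $\mathcal P$ be the set of $w\in\mathbb R_+^T$ for which there is $y\ge0$ with
$$w_t\le\sum_bS_b(t)\,y_{bt}\quad\text{for all }t,\qquad \sum_ty_{bt}\le1\quad\text{for all }b.$$
Here $y_{bt}$ is the fraction of item $b$ set aside for round $t$. Define
$$V(L)=\max\Big\{\sum_td_tx_t:\ (d_tx_t)_t\in\mathcal P,\ \ \max_tx_t-\min_tx_t\le L\Big\},\qquad \mathrm{LP}(L)=B-V(L).\tag{1}$$
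This is a linear program of size $O(BT)$.

**Lemma 1.** *Under every policy, $(\mathbb E[N_tX_t])_t\in\mathcal P$.*

*Proof.* Extend the policy to histories of probability zero by allocating nothing. Let $\hat q_{bt}$ be the amount of $b$ that it issues in round $t$ when $T_b$ is replaced by $\infty$ and all other randomness is unchanged. Then $\sum_t\hat q_{bt}\le1$, and $\hat q_{bt}$ is independent of $T_b$. The two runs agree as long as $b$ is usable, so $q_{bt}=\hat q_{bt}\mathbf 1\{T_b\ge t\}$. Take $y_{bt}=\mathbb E[\hat q_{bt}]$. ∎

Lemma 1 does not by itself give $\mathrm{OPT}(L)\ge \mathrm{LP}(L)$. The interval that contains a policy's shares is random and may be correlated with demand. The next proof shows that this correlation can be large in only a few rounds.

**Theorem 1.** *For all $L\ge0$ and $\varepsilon\in[0,1]$,*
$$\mathrm{OPT}(L)\ge \mathrm{LP}(L+\varepsilon)-\frac C\rho\min\{\sqrt T,1/\varepsilon\}.$$

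*Proof.* Fix an $L$-fair policy. Let $\mathcal G=\{\mathrm{Envy}\le L\}$ and $Z=\mathbf 1_{\mathcal G}\min_tX_t\in[0,\beta]$. Put
$$x_t=\mathbb E[\mathbf 1_{\mathcal G}N_tX_t]/d_t,\qquad e_t=\mathrm{Cov}(N_t,Z)/d_t.$$
By Lemma 1, $(d_tx_t)_t\in\mathcal P$. Since $Z\le \mathbf 1_{\mathcal G}X_t\le Z+L$,
$$\mathbb EZ+e_t\le x_t\le\mathbb EZ+e_t+L.$$
The variables $N_t-d_t$ are orthogonal, so Bessel's inequality gives $\sum_te_t^2\le\bar n^2\beta^2$.

Let $x'_t\ge0$ be the point nearest to $x_t$ in $[\mathbb EZ-\varepsilon/2,\ \mathbb EZ+L+\varepsilon/2]$. Put $r_t=d_t|x_t'-x_t|$ and $R=\sum_tr_t$. We have
$$|x'_t-x_t|\le(|e_t|-\varepsilon/2)^+\le\min\{|e_t|,\ e_t^2/(2\varepsilon)\},$$
and hence $R\le C\min\{\sqrt T,1/\varepsilon\}$.

Let $y$ witness that $(d_tx_t)_t\in\mathcal P$, and let $M=\rho B$. Since $\sum_bS_b(t)\ge M$, the array $(y_{bt}+r_t/M)/(1+R/M)$ witnesses that $x'/(1+R/M)$ is feasible in (1) at level $L+\varepsilon$. Therefore
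$$\sum_td_tx_t\le R+(1+R/M)\,V(L+\varepsilon)\le V(L+\varepsilon)+2R/\rho.$$
The complement of $\mathcal G$ adds at most $B/T\le\beta$ to the expected amount allocated. ∎

### 3.2 Loss Due to Demand Uncertainty

**Theorem 2.** *Suppose $\mathrm{Var}(N_t)\ge v>0$ for all $t$. There is $c=c(\bar n,\beta,v)>0$ such that $\mathrm{OPT}(L)\ge c\,\Phi(L)$ for all $L\in[0,c]$, whatever the lifetimes.*

The proof is in Appendix A.

## 4. Achieving the Frontier via Due-Date Guardrails

### 4.1 Algorithm Description

The algorithm takes $L,\varepsilon\in[0,1]$ as input. Set
$$\eta=\frac{\varepsilon}{2(\beta+1)},\qquad\kappa=\bar n(\beta+1),\qquad\lambda=\log(5T^3),$$
$$K=\kappa\lambda+\min\Big\{\sqrt{2\kappa B\lambda},\ \frac{2\kappa\lambda}\eta\Big\},\qquad\theta=1-\frac{16K}{\rho B}.$$
Then $\eta\le1/4$ and $\kappa\le K\le C\Phi(\varepsilon)$. If $\theta\le0$, the algorithm allocates nothing. Otherwise it proceeds as follows.

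> **Algorithm 1 (Due-Date-Guardrail).**
>
> 1. Find an optimal solution $(x,y)$ of (1). Decrease $y$ if necessary so that $d_tx_t=\sum_bS_b(t)y_{bt}$. Put $m_t=\theta d_tx_t$.
> 2. Independently give each item $b$ the due date $\pi_b=t\in[T]$ with probability $\theta y_{bt}$, and $\pi_b=T+1$ otherwise. Order the items by due date, breaking ties by index.
> 3. Let $h(t)$ be the least $u\in\{t,\dots,T\}$ with $m((t,u])\ge3K$, or $T$ if there is none.
> 4. Call round $t$ *urgent* if, at its start, the stock contains an item with $\pi_b\le h(t)$. Otherwise call it *calm*.
> 5. Give each arrival $(1+\eta)\theta x_t$ in an urgent round and $(1-\eta)\theta x_t$ in a calm round, following the static order. If the stock is insufficient, share what is left.

### 4.2 Performance Guarantee

**Theorem 3.** *Algorithm 1 is $(L+\varepsilon)$-fair, and its waste satisfies*
$$\mathbb E[\Delta]\le \mathrm{LP}(L)+C\,\Phi(\varepsilon)/\rho.$$

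Running it with parameters $(L+\varepsilon/2,\varepsilon/2)$ and applying Theorem 1 gives our first main conclusion.

**Corollary 1 (A static order suffices).** *For all $L,\varepsilon\in[0,1/2]$, there is a polynomial-time $(L+\varepsilon)$-fair policy with a static order whose expected waste is at most $\mathrm{OPT}(L)+C\Phi(\varepsilon)/\rho$.*

For constant $\rho$, the excess waste is $O(\sqrt{T\log T})$ with no extra envy, and $O(\log T)$ with any constant amount of extra envy.

**Corollary 2 (The frontier).** *Fix $\gamma\in(0,1)$ and $\rho_0,v>0$, and let the constants depend on them. If $\rho\ge\rho_0$ and $\mathrm{Var}(N_t)\ge v$ for all $t$, then for $L\in[0,c]$,*
$$c\,\big[\mathrm{LP}((1+\gamma)L)+\Phi(L)\big]\le \mathrm{OPT}(L)\le \mathrm{LP}((1-\gamma)L)+C\,\Phi(L).$$

*Proof.* The upper bound is Theorem 3 with parameters $((1-\gamma)L,\gamma L)$. Theorem 1 gives $\mathrm{LP}((1+\gamma)L)\le \mathrm{OPT}(L)+C\Phi(L)$, and Theorem 2 gives $\Phi(L)\le C\,\mathrm{OPT}(L)$. ∎

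### 4.3 Analysis

As BHS emphasize, spoilage is hard to analyze because it depends on the policy's own decisions. We do not estimate it. Call item $b$ *good* if $T_b\ge\min\{\pi_b,T\}$. The algorithm does not know which items are good, but goodness does not depend on its allocations. We show that the amount allocated is essentially at least the number of good items due by $T$.

If $\theta\le0$, the waste is $B\le16K/\rho$ and Theorem 3 holds. Assume from now on that $\theta>0$.

#### 4.3.1 The good event

Feasibility in (1) gives $\min_tx_t\le B/T$, so $x_t\le\beta+1$. Hence $m_t\le\kappa$ and $m((t,h(t)])\le4K$.

Let $G_t$ be the number of good items with due date $t$, and let $Y_t=\theta x_tN_t\in[0,\kappa]$. For $t\le T$ both have mean $m_t$. Also $\mathbb E[G_{T+1}]\ge(1-\theta)\rho B=16K$.

Let $\mathcal E$ be the event that $G_{T+1}\ge8K$ and that, for every interval $I\subseteq[T]$,
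$$|G(I)-m(I)|\le\tfrac\eta4m(I)+K,\qquad|Y(I)-m(I)|\le\tfrac\eta4m(I)+K.\tag{2}$$

**Lemma 2.** $\mathbb P(\mathcal E)\ge1-1/T$.

*Proof.* $G(I)$ is a sum of independent indicators, one per item. $Y(I)$ is a sum of independent variables in $[0,\kappa]$. Since $m(I)\le B$ and $\sqrt{2\kappa m(I)\lambda}\le\frac\eta4m(I)+2\kappa\lambda/\eta$, we have
$$\sqrt{2\kappa m(I)\lambda}+\kappa\lambda\le\tfrac\eta4m(I)+K.$$
By Lemma 6 (Appendix D), each inequality in (2) fails with probability at most $2e^{-\lambda}$, and $\mathbb P(G_{T+1}<8K)\le e^{-\lambda}$. The total is at most $5T^2e^{-\lambda}=1/T$. ∎

On $\mathcal E$, every interval $I\subseteq[T]$ satisfies
$$(1-\eta)Y(I)\le(1-\tfrac\eta4)m(I)+K,\qquad(1+\eta)Y(I)\ge(1+\tfrac\eta4)m(I)-2K.\tag{3}$$

#### 4.3.2 Feasibility

**Lemma 3.** *On $\mathcal E$, the stock is sufficient in every round.*

*Proof.* Suppose it is sufficient before round $t$. Let $s$ be the last urgent round up to and including $t$, or $s=1$ if there is none. Let $\mathcal U$ be the set of good items with due date greater than $h(s)$.

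The items of $\mathcal U$ are untouched at the start of round $s$. This is clear if $s=1$. Otherwise an item that precedes all of them is still in stock.

No item of $\mathcal U$ spoils before round $t$. If $b\in\mathcal U$ did, then $s<\pi_b\le T_b<t$, and $b$ would be in stock at the start of round $\pi_b$. That round would be urgent, contrary to the choice of $s$.

Rounds $s+1,\dots,t$ are calm. By (3) and (2), the total amount requested in rounds $s,\dots,t$ is at most
$$2\kappa+(1-\eta)Y((s,T])\le 7K+(1-\tfrac\eta4)\,m((h(s),T])\le 8K+G((h(s),T])\le|\mathcal U|.$$
So what remains of $\mathcal U$ covers round $t$. ∎

#### 4.3.3 Efficiency

Good items can spoil, because the algorithm may spend its allocations on items that are not good. The next lemma shows that the latter make up for the former. Let $D_t$ be the total amount allocated in rounds $1,\dots,t$.

**Lemma 4.** *On $\mathcal E$, $D_T\ge G([1,T])-3K$.*

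*Proof.* Consider the good items with due date at most $T$. Let $\Gamma_t$ be the amount of these items that has left the stock, by allocation or spoilage, by the end of round $t$. We prove by induction that
$$\text{(a)}\ \ D_t\ge G([1,t])-3K,\qquad\qquad\text{(b)}\ \ D_t\ge\Gamma_t-3K.$$
Both hold for $t=0$.

*Proof of (a).* If rounds $1,\dots,t$ are all urgent, then $D_t=(1+\eta)Y([1,t])$, and (a) follows from (3) and (2).

Otherwise let $s\le t$ be the last calm round. All items due by $h(s)$ had left the stock before round $s$, so $\Gamma_{s-1}\ge G([1,h(s)])$. By (b) for $s-1$,
$$D_t\ge G([1,h(s)])-3K+(1+\eta)Y((s,t]).$$
If $h(s)\ge t$, this gives (a). If $h(s)<t$, then $m((s,h(s)])\ge3K$, and (a) follows from
$$(1+\eta)Y((s,t])\ge(1+\tfrac\eta4)\,m((h(s),t])+K\ge G((h(s),t]).$$

*Proof of (b).* If none of the items under consideration spoils at the end of round $t$, then $\Gamma_t-\Gamma_{t-1}\le D_t-D_{t-1}$, and (b) persists.

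Otherwise an item with $\pi_b\le T_b=t$ was still in stock after the allocation of round $t$. Then all items with due date greater than $t$ are untouched, and those under consideration have not perished. Hence $\Gamma_t\le G([1,t])$, and (b) follows from (a). ∎

#### 4.3.4 Putting it all together

*Proof of Theorem 3.* On $\mathcal E$, Lemma 3 gives $X_t=(1\pm\eta)\theta x_t$ for all $t$. So the envy is at most $L+2\eta(\beta+1)=L+\varepsilon$. Next, $G([1,T])$ is at most $B$ and has mean $\theta V(L)$. Lemmas 2 and 4 therefore give
$$\mathbb E[D_T]\ge\theta V(L)-3K-B/T\ge V(L)-16K/\rho-3K-\beta.\qquad∎$$

**Remark 1.** The factor $1/\rho$ arises in two places: covering the amounts $r_t$ in Theorem 1, and ensuring that $G_{T+1}\ge8K$. If $C\Phi(\varepsilon)$ nonperishable units are added to the stock, they can serve both purposes, with $\theta=1$. The waste then exceeds $\mathrm{OPT}(L)$ of the original instance by $O(\Phi(\varepsilon))$, with no dependence on $\rho$.

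### 4.4 Structure and Special Cases

The due dates of all items are governed by one price curve.

**Proposition 1.** *There are prices $0\le p_1\le\dots\le p_T$ such that, in every optimal solution of (1), $y_{bt}>0$ only if $t$ maximizes $p_tS_b(t)$.*

The proof is in Appendix B. An interior due date is thus a round at which the item's hazard rate $1-S_b(t+1)/S_b(t)$ crosses the common threshold $1-p_t/p_{t+1}$. This is an analogue of Hotelling's (1931) rule for exhaustible resources.

We next compare with the baseline share $\underline X$ of BHS. In both examples $B=T$ and $N_t=1$, so that $\mathcal L^{\mathsf{perish}}=1-\underline X$.

**Example 1 (Geometric lifetimes).** If all items have the same survival function $S>0$, then $\mathcal P=\{w\ge0:\sum_tw_t/S(t)\le B\}$. For geometric lifetimes with parameter $1/T$, the optimal envy-free share therefore tends to $1/(e-1)\approx0.582$. The inequality that defines $\underline X$ becomes $X\le X(1-1/e)+(1-X)/e$ in the limit, so $\underline X\to1/2$.

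**Example 2 (Envy can offset heavy perishing).** Let $(1/2+\delta)T$ items perish after round $T/2$, where $\delta\approx T^{-1/4}$, and let the others never perish. The second half of the horizon supports an average share of at most $1-2\delta$, so
$$\mathrm{LP}(L)=(4\delta-L)^+\,T/2.$$
For every order, $\underline X\le1-2\delta$. The waste guarantee of BHS is therefore at least of order $T^{3/4}$ at every level of envy. Theorem 3 with parameters $(4\delta,\delta)$ gives envy $5\delta$ and waste $O(T^{1/4}\log T)$.

## 5. Perishable Donations

### 5.1 Setup and Performance Guarantee

Now $A_t\in\{0,\dots,\bar n\}$ items are donated at the start of round $t$. The pairs $(A_t,N_t)$ are i.i.d. Put
$$\mu=\mathbb E[A_t]>0,\qquad x^*=\mu/\mathbb E[N_t],\qquad\xi_t=A_t-x^*N_t,$$
and assume $\mathrm{Var}(\xi_t)>0$.

Each item has an observed label $j$ from a finite set and an unobserved lifetime. These pairs are i.i.d. across items and independent of the sequence $(A_t,N_t)$. An item with label $j$ is no longer usable $a$ rounds after its arrival with probability $F_j(a)$, where $F_j(0)=0$.

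To start the process, the initial stock is a reserve of $R_0=\lceil C_0\sqrt{T\log T}\rceil$ nonperishable units, with $C_0$ a sufficiently large constant. In this section constants depend only on the law of $(A_t,N_t)$. The label distribution and the $F_j$ are arbitrary and may depend on $T$.

**Definition 2.** A *holding rule* gives each item a random planned age $a\in\{0,\dots,T\}$, whose law depends only on the item's label. For $0<z\le\sqrt T$, let $\Psi(z,L)$ be the least $\omega$ for which some holding rule satisfies
$$\mathbb E[F_j(a)]\le\omega,\qquad a\ge\lfloor z^2\rfloor,\qquad\mathbb E[\min\{a,n\}]+(L+\omega)n\ge z\sqrt n\ \text{ for all integers }n\in[z^2,T].\tag{4}$$

This is again a linear program. Its last constraint says that a surplus of order $\sqrt n$ over $n$ rounds must be carried forward, handed out as extra shares, or wasted.

**Theorem 4.** *There are constants $z_0\in(0,1)$ and $C_2$ such that, for all $L\in[0,c]$,*
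$$c\,T\,\Psi(z_0,L)-C\sqrt{T\log T}\ \le\ \mathrm{OPT}(L)\ \le\ C\,T\,\Psi\big(C_2\sqrt{\log T},L\big)+C\sqrt{T\log T}.$$
*The upper bound is attained by a polynomial-time policy.*

With a single label, $\Psi$ can be evaluated. For integers $k$ and $a$, define
$$\varphi(k)=\min_{k\le a\le k^2}\frac kaF(a),\qquad H(s)=\max_{1\le k\le s}\varphi(k),$$
with $H(s)=0$ for $s<1$. To interpret $\varphi$, note that a buffer of $k$ items can be kept by holding a fraction $k/a$ of the donations for $a$ rounds each. The buffer absorbs fluctuations of size $k$ only if it turns over within about $k^2$ rounds.

**Proposition 2.** *Suppose there is one label and $L\le1$.*

1. *If $z\le1$, then $\Psi(z,L)\ge\frac{z^2}{17}H\big(\frac{z^2}{17L}\big)-T^{-1/2}$.*
2. *If $1\le z\le\sqrt T$, then $\Psi(z,L)\le Cz^2(\log T)\,H(2z^2/L)$.*

The proof is in Appendix C. Together with Theorem 4 it gives our second main conclusion.

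**Corollary 3 (The frontier with donations).** *For every lifetime distribution $F$ and all $L\in[0,c]$,*
$$c\,T\,H(c/L)-C\sqrt{T\log T}\ \le\ \mathrm{OPT}(L)\ \le\ C\,T\log^2T\cdot H\big(C(\log T)/L\big)+C\sqrt{T\log T}.$$

### 5.2 Proof of the Lower Bound

Fix an $L$-fair policy with expected waste $W$. We extract a holding rule from it.

As in Lemma 1, let $\hat q_{b,a}$ be the amount of donated item $b$ that the policy would issue at age $a$ if $b$ never perished. For $a<T$, give the pair $(j,a)$ probability
$$\frac1{\mu T}\,\mathbb E\Big[\sum_{b\text{ with label }j}\hat q_{b,a}\Big],$$
and put the remaining probability of label $j$ on $a=T$. Given its label, the lifetime of $b$ is independent of $\hat q_{b,a}$. So the expected amount of donations issued is $\mu T\,\mathbb E[(1-F_j(a))\mathbf 1\{a<T\}]$. It follows that $\mathbb E[F_j(a)]\le W/(\mu T)$.

Let $I\subseteq[T]$ be an interval of $n\le T/2$ rounds, and let $U_I$ be the amount donated during $I$ and not issued during $I$. An amount issued at age $a$ is counted in $U_I$ for at most $\min\{a,n\}$ such intervals. An amount that is never issued is counted for at most $n$. Hence
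$$\sum_{|I|=n}\mathbb E[U_I]\le\mu T\,\mathbb E[\min\{a,n\}]+nW.\tag{5}$$

The total supply gives $\min_tX_t\le x^*+(R_0+\xi([T]))/N([T])$. By fairness and Hoeffding's inequality, with probability at least $1-2/T$ all shares are at most $x^*+L+C\sqrt{\log T/T}$. On this event,
$$U_I\ge\xi(I)^+-Cn\big(L+\sqrt{\log T/T}\big).$$
Moreover $\xi(I)^+\le\bar nn$, and $\mathbb E[\xi(I)^+]\ge c\sqrt n$ by Lemma 8. Therefore
$$\mathbb E[U_I]\ge c\sqrt n-Cn\big(L+\sqrt{\log T/T}\big).$$

Put $\omega=W/(\mu T)+\sqrt{\log T/T}$. There are at least $T/2$ intervals of length $n$, so (5) gives
$$\mathbb E[\min\{a,n\}]+C(L+\omega)n\ge c\sqrt n.$$
Dividing by $C\ge1$ gives the last constraint of (4) with a small constant $z_0\le1/2$. For $n>T/2$ that constraint holds because $\omega n\ge\sqrt{n/2}$. Thus $\Psi(z_0,L)\le\omega$, which is the lower bound in Theorem 4. ∎

### 5.3 Algorithm and Proof of the Upper Bound

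Set
$$z=C_2\sqrt{\log T},\qquad\omega=\max\big\{\Psi(z,L),\sqrt{\log T/T}\big\},\qquad\varepsilon=L+\omega,\qquad\zeta=\varepsilon/2+\mu\omega.$$
If $\omega$ exceeds a small constant, allocating nothing meets the bound. So we may assume that $\zeta\le x^*$ and $\varepsilon\le\min\{1,1/C_2\}$.

> **Algorithm 2.** Take a holding rule that satisfies (4).
>
> 1. Independently give each item donated in round $t$ a planned age $a$ and the due date $t+a$. Always withdraw the earliest due date first, and the reserve last.
> 2. Let $Q_t$ be the stock just before the donation of round $t$.
> 3. If $Q_t<R_0$, give each arrival $x^*-\zeta$.
> 4. If $Q_t\ge R_0$, give each arrival $x^*-\zeta+L$, and discard a further $(1+2\mu)\omega$ per arrival.
> 5. If the stock is insufficient, share what is left.

The amount withdrawn per arrival is $x^*-\zeta$ in step 3 and $x^*+\zeta$ in step 4.

Call an item *good* if it is usable at its planned age, and *bad* otherwise. For an interval $I\subseteq[T]$ of $n$ rounds, define two counts.

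- $P(I)$ is the number of bad items that perish at the end of a round in $I$, whether or not they are still in stock.
- $\Lambda(I)$ is the number of good items donated during $I$ whose due dates come after $I$.

Neither count depends on the withdrawals. Each is a sum, over donation rounds, of independent variables in $[0,\bar n]$. By stationarity $\mathbb E[P(I)]\le\mu\omega n$. Also
$$\mathbb E[\Lambda(I)]=\mu\,\mathbb E\big[\min\{a,n\}(1-F_j(a))\big]\ge\mu\big(\mathbb E[\min\{a,n\}]-\omega n\big).$$
By Lemma 6 and a union bound, with probability at least $1-1/T$ every interval satisfies
$$\begin{aligned}|\xi(I)|&\le C\sqrt{n\log T},\\ P(I)&\le\mu\omega n+C\sqrt{n\log T}+C\log T,\\ \Lambda(I)&\ge\mathbb E[\Lambda(I)]-C\sqrt{n\log T}.\end{aligned}\tag{6}$$

Let $n_1=\lceil\varepsilon^{-2}\log T\rceil$, so that $z^2\le n_1\le T$. For $n\le n_1$ we have $\varepsilon n\le\sqrt{2n\log T}$. By (4) and (6), for $C_2$ large enough,
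$$\Lambda(I)\ge\mu(z\sqrt n-2\varepsilon n)-C\sqrt{n\log T}\ge\tfrac12\mu z\sqrt n\qquad\text{whenever }z^2\le n\le n_1.\tag{7}$$

An item is *late* if part of it is in stock after the withdrawal on its due date.

**Lemma 5.** *Let $K=C_1(\log T)/\varepsilon$ with $C_1$ large enough, and let $C_0$ and $C_2$ be large relative to $C_1$. Under (6), the stock is always sufficient, no item is late, and $|Q_t-R_0|\le K$ for all $t\le T+1$.*

*Proof.* Suppose that before round $t$ the stock was sufficient and no item was late. Then only bad items have spoiled.

*Step 1: the total stock.* Fix $u\le t$. If $Q_u<R_0$, let $s<u$ be the last round with $Q_s\ge R_0$. Put $I=[s,u-1]$ and $n=|I|$. All rounds of $I$ after the first use the lower rate, so
$$Q_u\ge R_0+\xi(I)+\zeta n-2\zeta\bar n-P(I)\ge R_0+\tfrac12\varepsilon n-C\sqrt{n\log T}-C\log T\ge R_0-K.$$
If $Q_u>R_0$, take instead the last $s<u$ with $Q_s\le R_0$. Then
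$$Q_u\le R_0+\xi(I)-\zeta n+2\zeta\bar n\le R_0+K.$$
This step also applies with $t=T+1$.

*Step 2: the donated stock.* Since $\varepsilon\ge\sqrt{\log T/T}$, we have $R_0\ge2K$ when $C_0\ge2C_1$. Each withdrawal is at most $2x^*\bar n\le K$, so the stock is sufficient in round $t$.

The reserve is touched only when no donations remain in stock. By Step 1 it therefore never falls below $R_0-K-2x^*\bar n$. Hence the donations in stock after the withdrawal of round $t$ amount to at most $2K+\bar n+2x^*\bar n\le3K$.

*Step 3: no late item.* Suppose an item with due date $t$ is late. Let $s<t$ be the last round after whose withdrawal the stock held nothing due by $t$, with $s=0$ if there is none. Put $I=(s,t]$ and $n=|I|$. The late item was donated during $I$, so $n\ge\lfloor z^2\rfloor+1>z^2$.

Everything withdrawn during $I$ was due by $t$, and so was donated during $I$. Thus $(x^*-\zeta)N(I)\le A(I)-\Lambda(I)$, which gives
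$$\Lambda(I)\le\xi(I)+\zeta\bar nn.$$
If $n\le n_1$, the right side is at most $C\sqrt{n\log T}$. This contradicts (7) for large $C_2$.

If $n>n_1$, let $I'$ be the last $n_1$ rounds of $I$. The items counted by $\Lambda(I')$ are untouched and still usable. By (7) there are at least $\mu C_2(\log T)/(2\varepsilon)>3K$ of them. This contradicts Step 2. ∎

*Proof of the upper bound in Theorem 4.* Under (6), Lemma 5 shows that every share is $x^*-\zeta$ or $x^*-\zeta+L$. So the policy is $L$-fair. On the same event the waste has three parts:

- the final stock, which is at most $R_0+K$;
- the discards, which are at most $(1+2\mu)\omega\bar nT$;
- the spoilage, which is at most the number of bad items and so has mean at most $\mu\omega T$.

The failure of (6) adds at most $(R_0+\bar nT)/T$ to the expected waste. ∎

### 5.4 Special Cases

The Weibull distribution $1-e^{-(a/\tau)^\alpha}$, with $\tau\ge1$, is within a constant factor of $F(a)=\min\{1,(a/\tau)^\alpha\}$. For this $F$, the minimum that defines $\varphi(k)$ is attained at $a=k$ or $a=k^2$. Hence
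$$\varphi(k)=\min\{k^\alpha\tau^{-\alpha},\ k^{2\alpha-1}\tau^{-\alpha},\ 1/k\}.$$
For a fixed shelf life of $\tau$ rounds, $\varphi(k)=\mathbf 1\{k\ge\tau\}/k$. Maximizing over $k$ gives the optimal waste per round, in the sense of Corollary 3.

| Lifetime | Order of $H(1/L)$ |
|---|---|
| Fixed shelf life $\tau$ | $\tau^{-1}\,\mathbf 1\{L\le1/\tau\}$ |
| Weibull, $\alpha\ge1$ | $\min\{(L\tau)^{-\alpha},\ \tau^{-\alpha/(\alpha+1)}\}$ |
| Weibull, $1/2\le\alpha\le1$ | $\min\{L^{1-2\alpha}\tau^{-\alpha},\ \tau^{-1/2}\}$ |
| Weibull, $\alpha\le1/2$ | $\tau^{-\alpha}$ |

Within this family, waste is inversely proportional to envy only in the memoryless case $\alpha=1$.

**Example 3 (Durable donations replace envy).** Let a fraction $\gamma\le1/2$ of the donations be nonperishable, and let the rest have fixed shelf life $\tau\le T$. Give the former planned age $T$ and the latter planned age $\tau-1$. This rule satisfies (4) with $L=\omega=0$ once $\gamma(\tau-1)\ge z^2/2$. So if $\gamma\tau\ge C\log T$, exact envy-freeness costs only $O(\sqrt{T\log T})$ waste. For $\gamma=0$ it costs at least $cT/\tau-C\sqrt{T\log T}$.

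**Remark 2.** With several labels, the two sides of Theorem 4 need not be within logarithmic factors of each other. The gap is at most what one gains by multiplying all lifetimes by $O(\log T)$. With lifetimes so extended, Algorithm 2 wastes at most $C\,\mathrm{OPT}(L)+C\sqrt{T\log T}$, where $\mathrm{OPT}$ refers to the original instance (Appendix C).

## 6. Conclusion

For a fixed stock with independent lifetimes, a near-optimal issuing order can be computed by linear programming, and adapting the order gains little. The frontier is the sum of a deterministic perishing term and the term $\Phi(L)$ caused by random demand. With donations, the frontier depends on the lifetime distribution across many time scales, and Corollary 3 gives this dependence explicitly.

Several questions remain open. We do not characterize the fixed-stock frontier when almost nothing survives the horizon. With donations, our bounds leave logarithmic gaps and assume stationarity. Correlated lifetimes, such as those caused by a refrigeration failure, would need a relaxation other than Lemma 1.

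## Appendix A. Section 3 Omitted Proofs

*Proof of Theorem 2.* Fix an $L$-fair policy. For a small constant $c_1$, let
$$n=\min\{T-1,\ \lfloor c_1L^{-2}\log T\rfloor\},\qquad u=\sqrt{vn(\log T)/2}.$$
If $L$ is small enough relative to $c_1$, then $n$ exceeds any prescribed multiple of $\log T$. Also $c\,\Phi(L)\le u\le\bar nn$.

Let $J$ be the last $n$ rounds, and let $\sigma^2=\mathrm{Var}(N(J))\ge vn$. Lemma 7, applied at the level $\sigma\sqrt{(\log T)/2}\ge u$, gives
$$\mathbb P\big(N(J)>d(J)+u\big)\ge T^{-1/2}.$$

Let $Q$ be $B$ minus the amount allocated before $J$, and let
$$\mathcal B=\{(X_1-L)(d(J)+u)>Q\}.$$
This event is independent of $N(J)$. If it occurs and $N(J)>d(J)+u$, then some share in $J$ is less than $X_1-L$. Fairness therefore implies $\mathbb P(\mathcal B)\le T^{-1/2}$. By Chebyshev's inequality, $\mathbb P(N(J)>d(J)+u/2)\le C/\log T$.

So with probability at least $1/2$, the envy is at most $L$, the event $\mathcal B$ fails, and $N(J)\le d(J)+u/2$. In that case
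$$\Delta\ge Q-(X_1+L)(d(J)+u/2)\ge X_1u/2-4L\bar nn,\qquad\Delta\ge B-(X_1+L)\bar nT.$$

Let $x_0=1/(4\beta\bar n)$ and assume $L\le x_0$. If $X_1\le x_0$, the second bound gives $\Delta\ge B/2$. If $X_1>x_0$, the first gives $\Delta\ge x_0u/4$, because $Ln\le\sqrt{c_1n\log T}$ and $c_1$ is small. Either way $\Delta\ge c\,\Phi(L)$. ∎

## Appendix B. Section 4 Omitted Proofs

*Proof of Proposition 1.* Dualize the constraints $d_tx_t\le\sum_bS_b(t)y_{bt}$. By linear programming duality,
$$V(L)=\min_{p\ge0}\Big\{\sum_b\max_tp_tS_b(t)+\sup_x\sum_t(1-p_t)d_tx_t\Big\},$$
where the supremum is over $x\ge0$ with range at most $L$. Replace an optimal $p_t$ by $\max_{s\le t}p_s$. The first term is unchanged because each $S_b$ is nonincreasing, and the second does not increase. So some optimal $p$ is nondecreasing. Complementary slackness gives the claim. ∎

## Appendix C. Section 5 Omitted Proofs

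*Proof of Proposition 2.* We use throughout that $F(k)/k\le\varphi(k)\le1/k$.

**Part 1.** Fix $k\le z^2/(17L)$ with $\varphi(k)>0$. If $17k^2/z^2>T$, then $z^2\varphi(k)/17\le T^{-1/2}$ and there is nothing to prove.

Otherwise let $n=\lceil16k^2/z^2\rceil$. Then $k^2\le n\le17k^2/z^2\le T$ and $Ln\le k$. For every $a$,
$$\min\{a,n\}\le k+\frac{nF(a)}{k\varphi(k)}.$$
This is clear for $a<k$. For $k\le a\le k^2$ it follows from $F(a)\ge a\varphi(k)/k$. For $a>k^2$ it follows from $F(a)\ge F(k^2)\ge k\varphi(k)$.

Any rule that satisfies (4) therefore has
$$4k\le z\sqrt n\le k+\frac{n\omega}{k\varphi(k)}+(L+\omega)n\le2k+\frac{2n\omega}{k\varphi(k)}.$$
Hence $\omega\ge k^2\varphi(k)/n\ge z^2\varphi(k)/17$.

**Part 2.** Let $\mathcal K$ be the set of powers of two in $[z^2,\ 2z\min\{\sqrt T,z/L\}]$. It has $O(\log T)$ elements. For $k\in\mathcal K$, let $a_k\in[k,k^2]$ attain $\varphi(k)$, and propose $a_k$ with probability $q_k=\min\{1,2z^2k/a_k\}$. Let $a$ be the largest of $\lfloor z^2\rfloor$ and the proposals, truncated at $T$. Then
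$$\mathbb E[F(a)]\le F(\lfloor z^2\rfloor)+\sum_{k\in\mathcal K}q_kF(a_k)\le z^2\varphi(\lfloor z^2\rfloor)+2z^2\sum_{k\in\mathcal K}\varphi(k)\le Cz^2(\log T)\,H(2z^2/L).$$

It remains to check the last constraint of (4) for $n\in[z^2,T]$. If $n\ge z^2/L^2$, then $Ln\ge z\sqrt n$. Otherwise choose $k\in\mathcal K$ with $z\sqrt n\le k\le2z\sqrt n$. We have $\mathbb E[\min\{a,n\}]\ge q_k\min\{a_k,n\}$. If $q_k=1$, this is at least $\min\{k,n\}\ge z\sqrt n$. If $q_k<1$, it is at least $2z^2\min\{k,n/k\}\ge z\sqrt n$. ∎

*Proof of the guarantee in Remark 2.* Let $z=C_2\sqrt{\log T}$ and $\ell=\lceil2z^2/z_0^2\rceil$. Multiplying lifetimes by $\ell$ replaces $F_j(a)$ by $F_j(\lfloor a/\ell\rfloor)$. Take a rule $a$ that attains $\omega=\Psi(z_0,L)$ in the original instance, and set $a'=\min\{T,\ell a+\ell-1\}$.

In the extended instance, $a'$ satisfies the first two constraints of (4) at level $z$. For $z^2\le n<\ell$ we have $\min\{a',n\}=n\ge z\sqrt n$. For $n\ge\ell$, put $n'=\lfloor n/\ell\rfloor\ge n/(2\ell)$. Then
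$$\mathbb E[\min\{a',n\}]+(L+\omega)n\ge\ell\big(\mathbb E[\min\{a,n'\}]+(L+\omega)n'\big)\ge\ell z_0\sqrt{n'}\ge z\sqrt n.$$
So $\Psi(z,L)$ for the extended instance is at most $\omega$. Now apply both halves of Theorem 4. ∎

## Appendix D. Useful Lemmas

**Lemma 6 (Hoeffding, Bernstein, Chernoff).** *Let $S$ be a sum of $n$ independent variables in $[0,\kappa]$, with mean $m$. For $\lambda>0$, each of the events*
$$|S-m|>\kappa\sqrt{n\lambda/2},\qquad|S-m|>\sqrt{2\kappa m\lambda}+\kappa\lambda$$
*has probability at most $2e^{-\lambda}$. Also $\mathbb P(S<m/2)\le e^{-m/(8\kappa)}$.*

**Lemma 7 (Kolmogorov; Ledoux and Talagrand 1991, Lemma 8.1).** *There are absolute constants $c,C$ with the following property. Let $S$ be a sum of independent centered variables, each at most $\kappa$ in absolute value, and let $\sigma^2=\mathrm{Var}(S)$. If $C\sigma\le u\le c\sigma^2/\kappa$, then $\mathbb P(S>u)\ge e^{-u^2/\sigma^2}$.*

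**Lemma 8.** *If $S$ is a sum of $n$ i.i.d. bounded centered variables with positive variance, then $\mathbb E[S^+]\ge c\sqrt n$, where $c>0$ depends only on their law.*

*Proof.* We have $\mathbb E[S^2]\ge cn$ and $\mathbb E[S^4]\le Cn^2$. By Hölder's inequality,
$$2\,\mathbb E[S^+]=\mathbb E|S|\ge\frac{(\mathbb E[S^2])^{3/2}}{(\mathbb E[S^4])^{1/2}}\ge c\sqrt n.\qquad∎$$
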